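# The Korn constant of an arbitrary convex shell

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yao proved that the Korn constant of a shell of thickness $2h$ has order $h$ when the middle surface is elliptic, and order $h^{3/2}$ when it is parabolic. We determine it for every closed convex surface, with no regularity or curvature hypothesis. Up to constant factors it equals the infimum of $h^2/a^2+h\delta/b^2$ over all caps, where $\delta$ is the depth of the cap and $a,b$ are the inradius and diameter of its base. We also prove a local version for clamped shells. It extends the bound $h^{3/2}$ to convex $C^2$ shells without flat points, and closes the gap between $h^{12/7}$ and $h^{5/3}$ left by Harutyunyan and Rodrigues for cylinders with vanishing curvature.

## 1. Introduction

### Known results

Write $e(y)=\operatorname{sym}Dy$. The *Korn constant* of a shell $\{x+tn(x):x\in S,\ |t|<h\}$ is the infimum of $\|e(y)\|_{L^2}^2/\|Dy\|_{L^2}^2$. It is taken over fields clamped on the lateral boundary, or modulo rigid motions if $S$ is closed. Let $\kappa$ be the Gaussian curvature of $S$ and $\Pi$ its second fundamental form.

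* For $C^3$ surfaces, Yao [Y1] proved that the constant has order $h$ if $\kappa>0$, and order $h^{3/2}$ if $\kappa\equiv0$ and $\Pi\ne0$. This removed a coordinate assumption from results of Grabovsky and Harutyunyan [GH, H1].
* The order $h^{4/3}$ is known for classes of hyperbolic shells [H1, Y2] and of shells of mixed type [CY].
* Harutyunyan [H2] obtained $h^{3/2}$ for otherwise elliptic shells with isolated points where both principal curvatures vanish quadratically. He assumes a single principal chart, a Lipschitz ratio of principal curvatures, and a short shell. He remarks that a common vanishing order $p-2$ gives $h^{2-2/p}$.
* For convex cylinders whose curvature vanishes quadratically on finitely many rulings, Harutyunyan and Rodrigues [HR, Theorem 3.3] proved that the constant lies between $ch^{12/7}$ and $Ch^{5/3}$.

To my knowledge, the last two are the best previous results for degenerate convex shells.

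### New results

Let $K\subset\mathbb R^3$ be a convex body, normalized so that $B_1\subset K\subset B_R$, where $B_r$ is the closed ball of radius $r$ about $0$. Put
$$\Omega_h=\{x:\operatorname{dist}(x,\partial K)<h\},\qquad 
\mathcal K(h)=\inf_y\frac{\|e(y)\|^2_{L^2(\Omega_h)}}{\min_{A\in so(3)}\|Dy-A\|^2_{L^2(\Omega_h)}},$$
where $y$ runs over the non-rigid fields in $H^1(\Omega_h;\mathbb R^3)$.

For a unit vector $\nu$ and $0<\delta\le\frac12$, let $\tau=\max_{x\in K}x\cdot\nu-\delta$. The set $\partial K\cap\{x\cdot\nu\ge\tau\}$ is a *cap* of *depth* $\delta$. Its *base* is the planar convex body $\Sigma=K\cap\{x\cdot\nu=\tau\}$. Let $a$ be the inradius of $\Sigma$ and $b$ its diameter. For $\emptyset\neq S\subset\partial K$ define
$$\boxed{\ \Lambda(S,h)=\inf_{\text{caps meeting }S}\Big(\frac{h^2}{a^2}+\frac{h\,\delta}{b^2}\Big).\ }$$

**Theorem 1 (closed shells).** *There are $c,C,h_0>0$, depending only on $R$, such that for every such $K$ and all $0<h<h_0$,*
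$$c\,\Lambda(\partial K,h)\le\mathcal K(h)\le C\,\Lambda(\partial K,h).$$

For a relatively open $S\subset\partial K$, let $\Omega_h(S)$ be the set of points of $\Omega_h$ that have a nearest point of $\partial K$ in $S$. Let $\mathcal K_0(S,h)$ be the infimum of $\|e(y)\|^2/\|Dy\|^2$ over nonzero $y\in H^1(\Omega_h;\mathbb R^3)$ vanishing outside $\Omega_h(S)$. If $\partial K$ is $C^2$ near $\overline S$ and $\partial S$ is regular, this is the clamped constant of [Y1], by extension by zero.

A smooth curve or surface has *finite type* if no line has contact of infinite order with it.

**Theorem 2 (clamped shells).** *Let $S_-\Subset S\Subset S_+$ be nonempty relatively open subsets of $\partial K$, with $\overline S\ne\partial K$. For small $h$, with constants independent of $h$:*

*(a) $\mathcal K_0(S,h)\ge c\,\Lambda(S_+,h)$.*

*(b) If $S$ is $C^\infty$, then $\mathcal K_0(S,h)\le C_\eta h^{-\eta}\Lambda(S_-,h)$ for every $\eta>0$. One may take $\eta=0$ if $S$ has finite type, or lies on a cylinder over a curve of finite type.*

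For $2\le p<\infty$ and $p\le q\le\infty$ set
$$\beta(p,q)=2-\frac{2}{p+2-2p/q}.$$
Yao's exponents are $\beta(2,2)=1$ and $\beta(2,\infty)=3/2$. Those of [H2] are $\beta(p,p)$.

**Corollary 3.** *The following hold as $h\to0$, with $S$ as in Theorem 2.*

1. *If $\partial K$ is $C^2$ near $\overline S$ and $\Pi\neq0$ on $\overline S$, then $\mathcal K_0(S,h)\gtrsim h^{3/2}$, whatever the zero set of $\kappa$. If $\kappa>0$ on $\overline S$, then $\mathcal K_0(S,h)\gtrsim h$. The same bounds hold for $\mathcal K(h)$ if the hypotheses hold on all of $\partial K$.*
2. *Let $S$ be a finite right cylinder over a closed convex $C^2$ curve. Suppose the curvature has finitely many zeros, at least one, and near each is comparable to the $(p-2)$-th power of the distance to it. Then $\mathcal K_0(S,h)\gtrsim h^{2-2/(p+2)}$, and this is sharp for $C^\infty$ curves. In particular, for the clamped cylinders of [HR], where $p=4$, their upper bound $h^{5/3}$ is the true order.*
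3. *If $K=\{x_1^2+|x_2|^p+|x_3|^q\le1\}$ with $2\le p\le q<\infty$, then $\mathcal K(h)\asymp h^{\beta(p,q)}$. For even integers $p,q$, also $\mathcal K_0(S,h)\asymp h^{\beta(p,q)}$ whenever $(1,0,0)\in S$.*
4. *$\mathcal K(h)\asymp h$ if and only if $\inf_{\rm caps}\delta/b^2>0$. For $C^2$ surfaces this means $\kappa>0$ everywhere. If $K$ has a two-dimensional face, then $\mathcal K(h)\asymp h^2$. Otherwise $\mathcal K(h)/h^2\to\infty$.*

Thus every exponent in $[1,2]$ occurs, and Yao's theorem for closed elliptic shells has a converse among convex shells.

Our middle surfaces lie on the boundary of a convex body. Every closed connected elliptic surface does, by Hadamard's theorem. The clamped results of [Y1] also allow pieces that are only locally convex, and these are not treated here.

### Method and credit

We reduce the problem to a mixed-volume quadratic form in the radial displacement. The main new step, Lemma 3.2, compares the form of a degenerate body with that of a uniformly convex one. The geometry of caps controls the remainder. For closed nonsmooth shells, the test fields come from a variational corrector.

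The link between infinitesimal rigidity and mixed volumes goes back to Blaschke and Weyl. Inequality (3.2) underlies Hilbert's and Alexandrov's proofs of the mixed-volume inequalities. The use of Reilly's formula in Lemma 3.1 follows Kolesnikov–Milman [KM] and Shenfeld–van Handel [SvH]. Localization at the scale of the thickness follows [KV, FJM].

## 2. Preliminaries

Throughout, $h$ is small. In the proof of Theorem 1, implied constants depend only on $R$. Elsewhere they may also depend on $K$, the fixed subsets of $\partial K$, and $\eta$.

Let $\mathbb S$ be the unit sphere, $X$ its position vector, and $B(P,r)$ a geodesic disc. We write $\|\cdot\|_G$ for the $L^2(G)$ norm. Unmarked norms and integrals are over $\mathbb S$.

A scalar function $u$ on $\mathbb S$ is identified with its 1-homogeneous extension. With $\nabla$ the covariant derivative, its Euclidean gradient and Hessian on $\mathbb S$ are
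$$Du=\nabla u+uX,\qquad D^2u=d(Du)=\nabla^2u+uI .$$
We regard $D^2u$ as a form on $T_X\mathbb S$. Let $F$ be the gauge of $K$, so that $K=\{F\le1\}$.

**Lemma 2.1.** *Let $\emptyset\ne S_0\Subset S_1\subset\partial K$, with $S_1$ relatively open.*

*(i) $h^2\lesssim\Lambda(S_0,h)\lesssim h$.*

*(ii) $|F-1|\le\delta$ on the base of any cap of depth $\delta$.*

*(iii) There is $\theta>0$ such that the base of every cap meeting $S_0$ contains a rectangle with half-sides $\theta a,\theta b$ lying in the cone over $S_1$. If $S_1=\partial K$, one may take $\theta=1/6$.*

*Proof.* (i) The lower bound follows from $a\le R$. For the upper bound take $x\in S_0$, an outer normal $\nu$ at $x$, and $\delta=1/2$. The body $K$ contains the cone with vertex $x$ over the unit disc of $\nu^\perp$, so $b\ge a\ge1/(2R)$.

(ii) On $\Sigma$ we have $1\ge F\ge\tau/(\tau+\delta)\ge1-\delta$.

(iii) John's ellipse gives a rectangle with $\theta=1/6$. If $x\in S_0$ lies in the cap, the segment $[0,x]$ meets $\Sigma$. Contract the rectangle towards that point by a fixed small factor. ∎

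**Smoothing.** Choose a smooth, positively curved body between $K$ and $K+B_{h/4}$ (see [S]), and add $B_{h/4}$ to it. The result $K'$ satisfies $K\subset K'\subset K+B_{h/2}$. Its boundary $\Gamma$ has principal curvatures in $(0,4/h]$.

Let $f$ be the gauge of $K'$. We have $D^2f(x)x=0$, and on tangent planes of $\Gamma$ the form $D^2f$ is $|Df|$ times the second fundamental form. Hence on $\mathbb S$
$$f\asymp|Df|\asymp1,\qquad0\le F-f\lesssim h,\qquad0<D^2f\lesssim h^{-1}I,\qquad\|D^2f\|^2\lesssim h^{-1}.\tag{2.1}$$
The last bound uses $\int\operatorname{tr}D^2f=2\int f$. The map $\pi(x)=x/f(x)$ is uniformly bi-Lipschitz from $\mathbb S$ to $\Gamma$. These facts remain true, for the same $K'$, if the origin is moved to any point of $B_{1/2}$.

**Local Korn inequality.** Suppose that $G\subset\mathbb R^3$ is, after a dilation, a bi-Lipschitz image of a ball. Then
$$\min_{A\in so(3)}\|Dy-A\|_G\le C\|e(y)\|_G,\tag{2.2}$$
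with $C$ depending only on the bi-Lipschitz constant. This is a case of Korn's inequality on John domains [ADM, DRS].

We have $\Omega_h=\{rX:r_-(X)<r<r_+(X)\}$, where $r_-$ and $r_+$ are the radial functions of the convex bodies $\{x:x+B_h\subset K\}$ and $K+B_h$. These functions are uniformly Lipschitz, and $r_+-r_-\asymp h$. Write $\Omega_h[U]$ for the part of $\Omega_h$ with $X\in U$. Then (2.2) holds uniformly on the cells $\Omega_h[B(P,2h)]$.

## 3. Inequalities for mixed volumes

For smooth functions on $\mathbb S$ put
$$\Theta_u=(\operatorname{tr}D^2u)I-D^2u,\qquad[u_1,u_2]=\Theta_{u_1}:D^2u_2,\qquad T(u_1,u_2,u_3)=\int[u_1,u_2]\,u_3 .$$
The bracket is symmetric, with $[u,u]=2\det D^2u$ and $[u,1]=\operatorname{tr}D^2u$. The cofactor tensor $\Theta_u$ is divergence free, because $D^2u=d(Du)$ is a closed $\mathbb R^3$-valued form. Therefore
$$T(u_1,u_2,u_3)=\int[u_1,1]\,u_2u_3-\Theta_{u_1}(\nabla u_2,\nabla u_3).\tag{3.1}$$
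So $T$ is fully symmetric, and it vanishes if one argument is a linear function $v\cdot X$. Set
$$Q_g(u_1,u_2)=-T(g,u_1,u_2),\qquad Q_g(u)=Q_g(u,u).$$

Suppose $D^2g>0$. Then $g$ is the support function of a smooth convex body of volume $T(g,g,g)/6$. Simultaneous diagonalization of $D^2g$ and $D^2u$ gives the pointwise inequality
$$[g,u]^2\ge[g,g]\,[u,u].\tag{3.2}$$
For smooth $\psi>0$, applying (3.1) to $T(g,\psi,u^2/\psi)$ gives the ground-state identity
$$Q_g(u)+\int\frac{[g,\psi]}{\psi}u^2=\int\psi^2\,\Theta_g\big(\nabla(u/\psi),\nabla(u/\psi)\big)\ge0.\tag{3.3}$$

**Lemma 3.1.** *Let $g$ be smooth, with $g\asymp1$ and $D^2g\ge\varepsilon I>0$. If $T(g,g,u)=0$, then*
$$\varepsilon\min_{v\in\mathbb R^3}\|Du-v\|^2\lesssim Q_g(u).$$
*The constant depends only on the upper and lower bounds for $g$. If instead $T(g,1,u)=0$, then $Q_g(u)\ge0$.*

*Proof.* Let $L$ be the body with support function $g$. Denote its Gauss map by $n$, its second fundamental form by $\mathrm{II}=(D^2g)^{-1}$, and put $H=\operatorname{tr}\mathrm{II}$. The area element of $\partial L$, pulled back to $\mathbb S$, is $\frac12[g,g]$. So $\hat u=u\circ n$ has mean zero, and there is a harmonic function $\Phi$ on $L$ with $\partial_n\Phi=\hat u$.

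Reilly's formula [R], with $\nabla$ now the tangential gradient on $\partial L$, gives
$$\int_L|D^2\Phi|^2=\int_{\partial L}\Big(2\nabla\Phi\cdot\nabla\hat u-\mathrm{II}(\nabla\Phi,\nabla\Phi)-H\hat u^2\Big)\le\int_{\partial L}\Big(\mathrm{II}^{-1}(\nabla\hat u,\nabla\hat u)-H\hat u^2\Big)=Q_g(u).$$
The convex body $L$ lies between two fixed balls, so its Poincaré and trace constants are controlled. Hence $\int_{\partial L}|D\Phi-v|^2\lesssim Q_g(u)$ for some $v$. Taking normal components, $u_0=u-v\cdot X$ satisfies
$$\int[g,g]u_0^2\lesssim Q_g(u)=Q_g(u_0).$$

Apply (3.3) with $\psi=g-r$, where $r=\frac12\min g$. This gives
$$r\int\frac{[g,1]}{g-r}u_0^2\le Q_g(u_0)+\int\frac{[g,g]}{g-r}u_0^2\lesssim Q_g(u).$$
By (3.1), also $\int\Theta_g(\nabla u_0,\nabla u_0)\lesssim Q_g(u)$. Since $\Theta_g\ge\varepsilon I$ and $[g,1]\ge2\varepsilon$, the first claim follows.

For the second claim, note that $Q_g(1)=-2\int g<0$. If $Q_g(1,u)=0$ and $Q_g(u)<0$, then $Q_g$ is negative definite on a two-dimensional space. This is impossible, because $Q_g\ge0$ on a hyperplane. ∎

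**Lemma 3.2 (comparison).** *Let $f,g$ be smooth, with $D^2f>0$, $D^2g>0$ and $\psi=f-g>0$. There is a linear map $w\mapsto\bar w$ on $C^\infty(\mathbb S)$ such that*
$$Q_f(w)\ \ge\ Q_g(\bar w)+\int\frac{[f,g]}{\psi}(w-\bar w)^2 .$$

*Proof.* Put $W=[f,f]/\psi$. By (3.3), for every $u$,
$$Q_f(u)+\int Wu^2\ge\int\frac{[f,g]}\psi u^2.\tag{3.4}$$
Since $[f,g]>0$, the self-adjoint elliptic operator $u\mapsto-[f,u]+Wu$ is invertible. Define $\bar w$ by
$$-[f,\bar w]+W\bar w=Ww,$$
and let $u=w-\bar w$. Then $-[f,\bar w]=Wu$, so
$$Q_f(w)=Q_f(\bar w)+2\int Wu^2+Q_f(u).$$
By the symmetry of $T$ and by (3.2),
$$Q_g(\bar w)-Q_f(\bar w)=\int\psi\,[\bar w,\bar w]\le\int\psi\frac{[f,\bar w]^2}{[f,f]}=\int Wu^2 .$$
Thus $Q_f(w)\ge Q_g(\bar w)+Q_f(u)+\int Wu^2$. Now use (3.4). ∎

## 4. The scalar estimate

From now on, $f$ is the gauge in (2.1).

**Proposition 4.1.** *Let $U_+\subset\mathbb S$ be the radial projection of $S_+\subset\partial K$, and put $\Lambda=\Lambda(S_+,h)$. Let $U\subset\mathbb S$ be an open set whose $r_0$-neighbourhood lies in $U_+$. Then for all smooth $w$,*
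$$\min_v\|Dw-v\|_U^2\lesssim\frac h\Lambda\,\mathcal E,\qquad\mathcal E:=|Q_f(w)|+T(f,f,w)^2+h\|D^2w\|^2 .$$
*The constant depends only on $R$ and $r_0$. The same holds with the origin at any point of $B_{1/2}$.*

*Proof.* Put $s=Nh/\sqrt\Lambda$, where the large constant $N$ is fixed in Step 1. If $s$ exceeds a fixed positive constant, then $\Lambda\lesssim h^2$, and the claim follows from Poincaré's inequality for $Dw$. So we may assume that $s$ is as small as we need.

For $P\in U_+$ and $z\in P^\perp$ define
$$\ell_P(x)=Df(P)\cdot x,\qquad\phi_P=f-\ell_P\ge0,\qquad M_P=\max_{|z|\le s}\phi_P(P+z),\qquad X_P(z)=\frac{P+z}{|P+z|}.$$
Since $\phi_P(P)=0$, we have $M_P\lesssim s$. In particular $M_P\le1/2$.

**Step 1: the information in the caps.** We claim that, for $N$ large,
$$\phi_P(X)+M_P+h\ge c_1\frac\Lambda h|X-P|^2\qquad(P\in U_+,\ X\in\mathbb S),\tag{4.1}$$
with $c_1>0$ independent of $N$.

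Let $t$ be the left side. Since $\Lambda\lesssim h$, we may assume that $t$ is below a small constant. On the set $\mathcal X=\{X\}\cup X_P(\{|z|\le s\})$ we have $\phi_P\le t$. By (2.1), it follows that $\ell_P>\sigma F$ on $\mathcal X$, where $\sigma=1-Ct\ge1/2$.

So every ray through $\mathcal X$ meets $\Sigma=K\cap\{\ell_P=\sigma\}$. This set is the base of a cap containing the point $P/F(P)\in S_+$. Since $\ell_P\le f\le F\le1$ on $K$, the cap has depth $\delta\lesssim t$.

The plane of $\Sigma$ has distance $\gtrsim1$ from the origin. Its radial projection to $\mathbb S$ is therefore injective and uniformly Lipschitz. Hence $b\gtrsim|X-P|$ and $a\gtrsim s$. For large $N$ this gives $h^2/a^2\le\Lambda/2$. The definition of $\Lambda$ then forces $h\delta/b^2\ge\Lambda/2$, which proves (4.1).

Taking $X=X_P(z)$ with $|z|=s$ in (4.1) gives $2M_P+h\ge c_1N^2h/4$. We fix $N$ so large that this implies
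$$M_P\ge h.\tag{4.2}$$

**Step 2: a uniformly convex minorant.** By (4.1) and (4.2), on $\mathbb S$,
$$f-(1-M_P)\ell_P=(1-M_P)\phi_P+M_Pf\ \ge\ \varepsilon|X-P|^2=2\varepsilon(1-P\cdot X),$$
where $\varepsilon=c_2\Lambda/h$. We take $c_2$ small enough that also $4\varepsilon\le\min f$.

Let $g_0$ be the supremum of all linear functions that are at most $f-2\varepsilon$ on $\mathbb S$. It is a support function, and $\frac12\min f\le g_0\le f-2\varepsilon$. The linear function $(1-M_P)\ell_P-2\varepsilon P\cdot X$ competes in the supremum. Hence
$$f-g_0-2\varepsilon\le\phi_P+CM_P.$$

Take a smooth support function $g_1$ sufficiently close to $g_0$, and put $g=(1-h)(g_1+2\varepsilon)$. Using (4.2), we obtain
$$g\asymp1,\qquad D^2g\ge\varepsilon I,\qquad0<\psi:=f-g\le\phi_P+CM_P\quad\text{for all }P\in U_+.\tag{4.3}$$
Set $V=\operatorname{tr}D^2f/\psi$, so that $[f,g]/\psi\ge\varepsilon V$.

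**Step 3: the weight $V$ has enough mass at scale $s$.** We claim that for all smooth $u$ and all $P\in U_+$,
$$\int_{B(P,s/16)}u^2\lesssim s^2\int_{B(P,2s)}\big(|\nabla u|^2+Vu^2\big).\tag{4.4}$$

Write $M=M_P$ and $\phi(z)=\phi_P(P+z)$. This function is convex and nonnegative, with $\phi(0)=0$. Thus $\phi(z)\le M|z|/s$ for $|z|\le s$. Choose coordinates so that $\phi(s,0)=M$. Since this is a maximum on the circle, $\partial_2\phi(s,0)=0$. By convexity, $\phi(s,z_2)\ge M$ for all $z_2$.

Fix $|z_2|\le s/8$. Then $\phi(0,z_2)\le M/8$, so there is $z_*\in(0,s]$ with $\phi(z_*,z_2)=M$. Convexity and nonnegativity give
$$\partial_1\phi(z_*,z_2)\ge\frac{7M}{8s},\qquad\partial_1\phi(-s/2,z_2)\le\frac M{4s}.$$
For $z_1\in[-s/2,z_*]$ we have $\phi(z)\le M$, and so $\psi(X_P(z))\lesssim M$ by (4.3). By homogeneity, $\partial_1^2\phi(z)\le\operatorname{tr}D^2f(X_P(z))$. Therefore
$$\int_{-s}^sV(X_P(z))\,dz_1\gtrsim\frac1M\int_{-s/2}^{z_*}\partial_1^2\phi\,dz_1\gtrsim\frac1s .$$
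On this segment we thus have $\min u^2\lesssim s\int Vu^2\,dz_1$, and hence
$$\int_{-s}^s u^2\,dz_1\lesssim s^2\int_{-s}^s\big(|\partial_1u|^2+Vu^2\big)\,dz_1.$$
Integrating over $|z_2|\le s/8$ proves (4.4).

**Step 4: decomposition of $w$.** Apply Lemma 3.2 to $f$ and $g$. It gives $Q_g(\bar f)\le Q_f(f)<0$. By Lemma 3.1, therefore, $T(g,g,\bar f)\ne0$. So we can choose $\alpha\in\mathbb R$ such that $w_1=w-\alpha f$ satisfies $T(g,g,\bar w_1)=0$.

Let $u=w_1-\bar w_1$. Lemmas 3.1 and 3.2 give a vector $v$ with
$$\varepsilon\|D\bar w_1-v\|^2+\varepsilon\int Vu^2\lesssim Q_f(w_1).$$
Since $T(f,f,f)\asymp1$,
$$0\le Q_f(w_1)=Q_f(w)+2\alpha T(f,f,w)-\alpha^2T(f,f,f)\le C\mathcal E-c\alpha^2 .$$
With $\Xi=D\bar w_1-v+\alpha Df$, and since $\varepsilon\lesssim1$, we conclude that
$$Dw-v=Du+\Xi,\qquad\|\Xi\|^2+\int Vu^2\lesssim\mathcal E/\varepsilon.\tag{4.5}$$

**Step 5: interpolation.** Let $B=B(P,\rho)$ with $P\in U$ and $\rho=N's$, where $N'\ge2$ is a large constant. As $s$ is small, $2B\subset U_+$. Covering $B$ by the discs of (4.4) gives
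$$\|u\|_B^2\lesssim s^2\int_{2B}\big(|Dw-v|^2+|\Xi|^2+Vu^2\big).\tag{4.6}$$

Take a smooth $\zeta\ge0$ supported in $B$, with $\int\zeta=1$ and $\zeta+\rho|\nabla\zeta|\lesssim\rho^{-2}$. Integration by parts gives $\int\zeta Du=\int u(3\zeta X-\nabla\zeta)$. Comparing $Dw-v$ with its $\zeta$-average by Poincaré's inequality, we get
$$\|Dw-v\|_{2B}^2\lesssim\rho^2\|D^2w\|_{2B}^2+\|\Xi\|_B^2+\rho^{-2}\|u\|^2_B .$$
The constants here and in (4.6) do not depend on $N'$. Insert (4.6), and fix $N'$ so large that the term containing $Dw-v$ is absorbed. Summing over a cover of $U$ with bounded overlap and using (4.5),
$$\|Dw-v\|_U^2\lesssim s^2\|D^2w\|^2+\mathcal E/\varepsilon\lesssim\frac h\Lambda\mathcal E.\qquad∎$$

## 5. The lower bounds

Let $Y:\mathbb S\to\mathbb R^3$ be smooth, regarded as a displacement of $\Gamma=\pi(\mathbb S)$. Write
$$Y=wX+Z/f\quad(Z\text{ tangent to }\mathbb S),\qquad\gamma=f^2\operatorname{sym}(d\pi^TdY).$$
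Thus $w$ is the radial displacement, and $\gamma$ is the membrane strain up to the factor $f^2$. For a tangent vector $\mathbf t$ we have $f^2\partial_{\mathbf t}\pi=f\mathbf t-(\partial_{\mathbf t}f)X$. This gives
$$\gamma=\operatorname{sym}\nabla Z+fwI-\operatorname{sym}(\nabla f\otimes\nabla w).\tag{5.1}$$
Since $\Theta_\varphi$ is divergence free, (3.1) yields the compatibility identity
$$\int\gamma:\Theta_\varphi=T(f,w,\varphi)\qquad\text{for all smooth }\varphi.\tag{5.2}$$

**Proposition 5.1.** *Let $S_1\Subset S_+$ be relatively open, allowing $S_1=S_+=\partial K$. Let $U_1$ be the radial projection of $S_1$, and put $\Lambda=\Lambda(S_+,h)$. For every $y\in H^1(\Omega_h;\mathbb R^3)$ there is $A\in so(3)$ with*
$$\|Dy-A\|^2_{\Omega_h[U_1]}\lesssim\Lambda^{-1}\|e(y)\|^2_{\Omega_h}.$$

*Proof.* Put $E=h^{-1}\|e(y)\|^2_{\Omega_h}$. Let $\tilde y$ be the mollification of $y$ at radius $h/4$, which is defined near $\Gamma$. Write $J=D\tilde y$ and $J^s=\operatorname{sym}J$.

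For $X\in B(P,h)$, the ball of radius $h/4$ about $\pi(X)$ lies in the cell $G=\Omega_h[B(P,2h)]$. If $A_G$ is the minimizer in (2.2), then at $\pi(X)$
$$|J-A_G|+h|DJ|\lesssim h^{-3/2}\|e(y)\|_G .$$
Summing over a maximal $h$-separated set of centres $P$ gives
$$\|J^s\|_\Gamma^2+h^2\|DJ\|_\Gamma^2+h^{-1}\|Dy-J\circ\pi\|^2_{\Omega_h}\lesssim E.\tag{5.3}$$

Take $Y=\tilde y\circ\pi$. Then $|\gamma|\lesssim|J^s|$. Differentiating $w(x)=x\cdot\tilde y(x/f(x))$ gives
$$Dw=(Y-J\pi)+2J^s\pi-(\pi\cdot J^s\pi)Df,\tag{5.4}$$
where $J$ is evaluated at $\pi$. Since $d(Y-J\pi)=-(dJ)\pi$, (2.1) gives $|D^2w|\lesssim|DJ|+h^{-1}|J^s|$. Hence
$$\|\gamma\|^2+h^2\|D^2w\|^2\lesssim E.$$
By (5.2) and (2.1),
$$|Q_f(w)|\le\|\gamma\|\,\|D^2w\|\lesssim E/h,\qquad T(f,f,w)^2\le\|\gamma\|^2\|D^2f\|^2\lesssim E/h.$$
So $\mathcal E\lesssim E/h$.

Let $\Gamma_1=\pi(U_1)$. Proposition 4.1 and (5.4) give, for $O=0$, a constant vector $v_O$ with
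$$\|\tilde y(x)-J(x)(x-O)-v_O\|^2_{\Gamma_1}\lesssim E/\Lambda.\tag{5.5}$$
The same argument applies with the origin at each point $O=e_i/2$, $i=1,2,3$. Indeed, $\Gamma$, $\tilde y$ and $\Lambda$ are unchanged. Also $\Gamma_1$ lies within $Ch$ of $S_1$, so its projection from $O$ is an admissible set $U$ in Proposition 4.1.

Subtracting the estimates (5.5) shows that $\|J-J_0\|^2_{\Gamma_1}\lesssim E/\Lambda$ for a constant matrix $J_0$. Let $A$ be the skew part of $J_0$. Then $|J-A|\le|J-J_0|+|J^s|$, and (5.3) completes the proof. ∎

The case $S_1=S_+=\partial K$ is **the lower bound in Theorem 1**.

**Proof of Theorem 2(a).** Choose an open $S_1$ with $S\Subset S_1\Subset S_+$. Since $\partial K$ is connected and $\overline S\ne\partial K$, the open set $S_1\setminus\overline S$ is nonempty. For small $h$, a clamped field $y$ is therefore supported in $\Omega_h[U_1]$, and it vanishes on $\Omega_h[U_0]$ for a fixed disc $U_0\subset U_1$. These two sets have comparable volumes. Hence $\|A\|_{\Omega_h[U_1]}\lesssim\|Dy-A\|_{\Omega_h[U_1]}$, and Proposition 5.1 gives the claim. ∎

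## 6. The upper bounds

### From the surface to the shell

**Lemma 6.1.** *Let $Y$ be smooth, with $w,\gamma$ as in Section 5 and $w$ not linear. Suppose that*
$$E:=\|\gamma\|^2+h^2\|D^2w\|^2\le\mu\min_v\|Dw-v\|^2,$$
*where $\mu$ is below a small constant depending only on $R$. Then there is a non-rigid $y\in H^1(\Omega_h;\mathbb R^3)$ with*
$$\|e(y)\|^2_{\Omega_h}\lesssim\mu\min_{A_0\in so(3)}\|Dy-A_0\|^2_{\Omega_h}.$$
*Moreover, $y(x)=0$ unless $x/|x|$ is within $6h$ of $\operatorname{supp}Y$.*

*Proof.* Let $\{P_j\}$ be a maximal $h$-separated subset of $\mathbb S$. Put $G_j=B(P_j,4h)$ and $\epsilon_j=\|\gamma\|_{G_j}+h\|D^2w\|_{G_j}$. We first find $A_j\in so(3)$ with
$$\|dY-A_j\,d\pi\|_{G_j}\lesssim\epsilon_j.\tag{6.1}$$

Subtracting a constant $v$ from $Y$ replaces $Dw$ by $Dw-v$. It leaves $dY$, $\gamma$ and $D^2w$ unchanged. By Poincaré's inequality we may thus assume $\|Dw\|_{G_j}\lesssim\epsilon_j$. Then (5.1) gives $\|\operatorname{sym}\nabla Z\|_{G_j}\lesssim\epsilon_j$.

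The 1-homogeneous extension of $Z$ has symmetric gradient $\operatorname{sym}\nabla Z$, because the mixed radial and tangential entries cancel. Apply (2.2) to it on $\{rX:X\in G_j,\ 1<r<1+h\}$. This gives $\|DZ-A_j\|_{G_j}\lesssim\epsilon_j$. Now (6.1) follows from the identities
$$Z-A_jX=(DZ-A_j)X,\qquad Y-A_j\pi=wX+(Z-A_jX)/f.$$
If the original $Y$ vanishes on $G_j$, take $A_j=0$.

Let $\chi_j$ be a partition of unity with $\operatorname{supp}\chi_j\subset B(P_j,2h)$ and $|\nabla\chi_j|\lesssim1/h$. Put $A=\sum\chi_jA_j$. A skew matrix is controlled by its restriction to any plane. So (6.1) gives $h|A_j-A_k|\lesssim\epsilon_j+\epsilon_k$ whenever the supports of $\chi_j$ and $\chi_k$ meet. Consequently
$$\|dY-A\,d\pi\|^2+h^2\|dA\|^2\lesssim E.$$

Extend $Y$ and $A$ 0-homogeneously, and set $y(x)=Y+A\,(x-\pi(x))$. Since $|x-\pi(x)|\lesssim h$ on $\Omega_h$,
$$\|e(y)\|^2_{\Omega_h}\le\|Dy-A\|^2_{\Omega_h}\lesssim hE.$$
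For constant $A_0\in so(3)$ we have $w=X\cdot(Y-A_0\pi)$. Poincaré's inequality then gives
$$\min_v\|Dw-v\|^2\lesssim\|d(Y-A_0\pi)\|^2\lesssim\|A-A_0\|^2+E\lesssim h^{-1}\|Dy-A_0\|_{\Omega_h}^2+E.$$
For small $\mu$ the last term is absorbed, and the lemma follows. ∎

Both constructions below start from a cap and a number $\lambda\ge h^2/a^2+h\delta/b^2$. With $\theta$ from Lemma 2.1, put
$$s=\theta h/\sqrt\lambda,\qquad l=\theta b.$$
In suitable Euclidean coordinates $z$ on its plane, the base contains the rectangle $\mathcal R=[-s,s]\times[-l,l]$. Moreover
$$s\le l\lesssim1,\qquad h^2/s^2\asymp\lambda,\qquad(\delta+h)/l^2\le2h/s^2.\tag{6.2}$$

A function in $C_c^\infty(\mathcal R)$ extends 1-homogeneously to the cone over $\mathcal R$, and by zero elsewhere. Its Hessian on $\mathbb S$ and its Hessian in $z$ differ by a smooth change of basis. This change of basis, its inverse and its derivatives are uniformly bounded.

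### The upper bound in Theorem 1

Take $\lambda=2\Lambda(\partial K,h)$ and a corresponding cap.

**Step 1: a bump.** Let $w_0=\chi_1(z_1/s)\chi_2(z_2/l)$. Here $\chi_2\in C_c^\infty(-1,1)$ is fixed and nonzero. We choose $\chi_1$ in the unit circle of a fixed two-dimensional subspace of $C_c^\infty(-1,1)$ so that $T(f,1,w_0)=0$. With $m=\|D^2w_0\|$,
$$m^2\asymp l/s^3,\qquad\|D^2w_0\|_{H^1}\lesssim m/s,\qquad\int|[w_0,w_0]|\lesssim1/(sl).$$
The linear function $\ell=x\cdot\nu/\tau$ equals $1$ on $\Sigma$. By Lemma 2.1(ii) and (2.1), $|f-\ell|\lesssim\delta+h$ on $\mathbb S\cap\operatorname{supp}w_0$. So (6.2) gives
$$|Q_f(w_0)|=\Big|\int(f-\ell)[w_0,w_0]\Big|\lesssim\frac{\delta+h}{sl}\lesssim hm^2.\tag{6.3}$$

**Step 2: a corrector.** Let $\mathcal H$ be the space $\{\varphi\in H^2(\mathbb S):T(f,1,\varphi)=0\}$ modulo linear functions. It is a Hilbert space with inner product $\langle\varphi,\varphi'\rangle=\int D^2\varphi:D^2\varphi'$. By Lemma 3.1 and density, $Q_f\ge0$ on $\mathcal H$. So there is $w\in\mathcal H$ with
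$$\mathcal A(w,\varphi):=Q_f(w,\varphi)+h\langle w,\varphi\rangle=h\langle w_0,\varphi\rangle\qquad(\varphi\in\mathcal H).\tag{6.4}$$
By elliptic regularity, $w$ is smooth. Taking $\varphi=w$ gives $\|D^2w\|\le m$.

By the Cauchy–Schwarz inequality for $\mathcal A$ and (6.3),
$$(hm^2)^2=\mathcal A(w,w_0)^2\le\mathcal A(w,w)\,\mathcal A(w_0,w_0)\lesssim h\langle w_0,w\rangle\cdot hm^2 .$$
Integrating by parts, we get $m^2\lesssim\langle w_0,w\rangle\lesssim(m/s)\|Dw-v\|$ for every $v$. Thus
$$\min_v\|Dw-v\|\gtrsim sm.\tag{6.5}$$

For any smooth $\varphi$, put $t=T(f,1,\varphi)/T(f,1,1)$. Then $\varphi-t\in\mathcal H$. Also $|t|\lesssim\|D^2\varphi\|$, because $T(f,1,\varphi)=\int f\operatorname{tr}D^2\varphi$. Since $T(f,w,1)=0$, (6.4) gives
$$|T(f,w,\varphi)|=h\,|\langle w_0-w,\varphi-t\rangle|\lesssim hm\|D^2\varphi\|.\tag{6.6}$$

**Step 3: the tangential part.** Choose $Z$ to minimize $\|\gamma\|$ in (5.1). A minimizer exists by Korn's inequality on $\mathbb S$, and it is smooth by elliptic regularity. It satisfies $\operatorname{div}\gamma=0$.

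View $\gamma^*=(\operatorname{tr}\gamma)I-\gamma$ as an $\mathbb R^3$-valued 1-form. The tangential part of $d\gamma^*$ vanishes because $\operatorname{div}\gamma=0$. The normal part vanishes by symmetry. Since $\mathbb S$ is simply connected, $\gamma^*=d\Psi$ for some $\Psi:\mathbb S\to\mathbb R^3$.

The function $\varphi=\Psi\cdot X$ has $D\varphi=\Psi$, so $\Theta_\varphi=\gamma$. By (5.2) and (6.6),
$$\|\gamma\|^2=T(f,w,\varphi)\lesssim hm\|\gamma\| .$$
Hence $\|\gamma\|^2+h^2\|D^2w\|^2\lesssim h^2m^2$. By (6.5), Lemma 6.1 applies to $Y=wX+Z/f$ with $\mu\lesssim h^2/s^2\asymp\lambda\lesssim h$. Therefore $\mathcal K(h)\lesssim\Lambda(\partial K,h)$. This completes the proof of Theorem 1. ∎

### Proof of Theorem 2(b)

Fix an open $S_1$ with $S_-\Subset S_1\Subset S$. For caps meeting $S_-$, Lemma 2.1(iii) places $\mathcal R$ in the cone over $S_1$. So $\mathcal R$ lies in a fixed compact set near which $F$ is smooth. Let $0<\eta<1/3$ in the general case, and $\eta=0$ in the two finite-type cases.

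**Step 1: derivatives along segments.** For every segment $I$ in this compact set, with derivatives taken along $I$,
$$|I|\sup_I|F'|+|I|^2\sup_I|F''|\lesssim(\operatorname{osc}_IF)^{1-\eta}.\tag{6.7}$$
For $\eta>0$, rescale $I$ to unit length. Then use the interpolation inequality
$$\|u^{(j)}\|_\infty\lesssim\|u\|_\infty+\|u\|_\infty^{1-j/n}\|u^{(n)}\|_\infty^{j/n}$$
with $n$ large.

If $S$ has finite type, compactness gives $n\ge2$ with $\sum_{j=1}^n|\partial_e^jF|\gtrsim1$ for all unit vectors $e$. On the rescaled segment, $F$ minus its initial value is a polynomial of degree at most $n$ and of norm $\gtrsim|I|^n$, plus a remainder that is $O(|I|^{n+1})$ in $C^2$. For short segments, equivalence of norms on polynomials gives (6.7) with $\eta=0$, and also
$$\operatorname{osc}_IF\gtrsim|I|^n.\tag{6.8}$$
Both bounds follow for the remaining segments, since these have oscillation $\gtrsim1$.

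On a cylinder, $F$ depends only on the projection along the axis. The same argument in the cross-section gives (6.7) with $\eta=0$ for all segments. It gives (6.8) for segments orthogonal to the axis.

**Step 2: polynomial approximation.** Take $\lambda=2h^{-\eta}\Lambda(S_-,h)$ and a corresponding cap. We claim that $s^k\lesssim h$ for a fixed integer $k$.

If $\eta>0$, Lemma 2.1(i) gives $s\lesssim h^{\eta/2}$. If $\eta=0$, apply (6.8) to a suitable diameter of the disc $\{|z|\le s\}\subset\mathcal R$. With (6.2), this gives $s^n\lesssim\delta\lesssim h/s^2$. The claim follows in both cases.

Let $\omega(z)$ be the Lagrange interpolant of $F-1$ in the variable $z_1$, at $k$ equally spaced points of $[-s,s]$. By (2.1), Lemma 2.1(ii) and (6.7), on $\mathcal R$,
$$|f-1-\omega|\lesssim h,\qquad|\partial_2^j\omega|\lesssim\delta'l^{-j}\quad(j=0,1,2),\qquad\delta':=h^{-\eta}(\delta+h).$$

**Step 3: the test field.** Let $w=\chi(z_1/s)\chi(z_2/l)$, where $0\ne\chi\in C_c^\infty(-1,1)$ is orthogonal to all polynomials of degree at most $k$. Define
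$$\xi_1=-\int_{-s}^{z_1}\omega\,\partial_1^2w\,dz_1,\qquad\xi_2=-\int_{-s}^{z_1}\big(\partial_2\xi_1+2\omega\,\partial_1\partial_2w\big)\,dz_1 .$$
The functions $\omega\,\partial_1^2w$, $z_1\omega\,\partial_1^2w$ and $\omega\,\partial_1\partial_2w$ have zero integral in $z_1$. So $\xi$ is compactly supported in $\mathcal R$. The only nonzero entry of $\operatorname{sym}\nabla_z\xi+\omega\nabla_z^2w$ is
$$\partial_2\xi_2+\omega\,\partial_2^2w=O(\delta'/l^2).$$

Define $Y$ on $\mathcal R$ by
$$x\cdot Y=w,\qquad fY'=\xi+(f-1)\nabla_zw,$$
where $Y'$ is the component of $Y$ parallel to the plane. Extend $Y$ 0-homogeneously, and by zero off the cone. In the coordinates $z$,
$$f^2\partial_i\pi\cdot\partial_jY=f\,\partial_jY_i-\partial_if\,(\partial_jw-Y_j).$$
The strain is therefore
$$\operatorname{sym}\nabla_z(fY')-\operatorname{sym}(\nabla_zf\otimes\nabla_zw)=\operatorname{sym}\nabla_z\xi+(f-1)\nabla_z^2w .$$
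By (6.2),
$$|\gamma|+h|D^2w|\lesssim\delta'/l^2+h/s^2\lesssim h^{1-\eta}/s^2,$$
and both terms are supported on a set of area $\lesssim sl$.

Since $w$ vanishes on a hemisphere, $\min_v\|Dw-v\|^2\gtrsim\|Dw\|^2\gtrsim l/s$. So Lemma 6.1 applies with
$$\mu\lesssim h^{-2\eta}\lambda\lesssim h^{-3\eta}\Lambda(S_-,h),$$
which tends to $0$. For small $h$, the resulting field vanishes outside $\Omega_h(S)$. Renaming $3\eta$ as $\eta$ finishes the proof. ∎

## 7. Proof of Corollary 3

The function $h^2\delta^{-2/p}$ decreases in $\delta$, and $h\delta^{1-2/q}$ does not decrease. Both equal $h^{\beta(p,q)}$ at $\delta=h^{1/(1+2/p-2/q)}$. This gives two rules.

* If all caps meeting $S_0$ satisfy $a\lesssim\delta^{1/p}$ and $b\lesssim\delta^{1/q}$, then $\Lambda(S_0,h)\gtrsim h^{\beta(p,q)}$.
* If for each small $\delta$ some cap of depth $\delta$ meeting $S_0$ satisfies the reverse bounds, then $\Lambda(S_0,h)\lesssim h^{\beta(p,q)}$.

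We combine these with Theorems 1 and 2.

**(1)** Choose $S\Subset S_+\Subset S_1$ so that the hypothesis holds on $\overline{S_1}$. In the closed case take all three sets equal to $\partial K$. For a cap meeting $S_+$, consider the rectangle of Lemma 2.1(iii). On it, the planar Hessian of $F$ agrees with $\Pi$ up to a change of basis that is bounded with bounded inverse, and $\operatorname{osc}F\le\delta$.

If $\Pi\ne0$, then $\Delta_zF\gtrsim1$ on a disc of radius $\theta a$, so $a^2\lesssim\delta$. If $\kappa>0$, then $\nabla_z^2F\gtrsim I$, so $a^2\le b^2\lesssim\delta$. Apply the first rule with $(p,q)=(2,\infty)$ and $(2,2)$, respectively.

**(2)** Let $K$ be a longer solid cylinder, suitably normalized, and keep $S_+\Subset S_1$ away from its ends. The rectangle of Lemma 2.1(iii) contains a segment of length $2\theta a$ orthogonal to the axis. Along it, $F''$ is comparable to the curvature at the radial projection. So $F''\gtrsim a^{p-2}$ on a subsegment of length $\gtrsim a$, and $\delta\gtrsim a^p$.

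The caps along a flat ruling have $a\asymp\delta^{1/p}$ and $b\asymp1$. Apply both rules with $q=\infty$. If the curve is $C^\infty$, it has finite type, so Theorem 2(b) holds with $\eta=0$.

**(3)** For $r\ge2$,
$$|t|^r-|t_0|^r-r|t_0|^{r-2}t_0(t-t_0)\gtrsim|t-t_0|^r.$$
Let $x^0$ maximize $x\cdot\nu$ on $K$. It follows that every $x$ in the base satisfies
$$|x_1-x_1^0|^2+|x_2-x_2^0|^p+|x_3-x_3^0|^q\lesssim\delta .$$
Hence $b\lesssim\delta^{1/q}$. An inscribed disc has a diameter orthogonal to $e_3$, so $a\lesssim\delta^{1/p}$. For $\nu=e_1$ both bounds are attained. If $p$ and $q$ are even, $\partial K$ is a smooth compact algebraic surface containing no line, so it has finite type.

**(4)** If $\delta/b^2\ge c$ for all caps, then $\Lambda(\partial K,h)\asymp h$. Conversely, suppose $\Lambda(\partial K,h)\ge ch$ for all small $h$. Then each cap satisfies $h/a^2+\delta/b^2\ge c$, and we let $h\to0$. On a $C^2$ surface, the caps at a point with $\kappa=0$ have $\delta/b^2\to0$, while the case $\kappa>0$ was treated in (1).

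A two-dimensional face gives caps with $a\gtrsim1$ and $\delta\to0$, so $\Lambda(\partial K,h)\asymp h^2$. Conversely, suppose $\Lambda(\partial K,h_j)\lesssim h_j^2$ for a sequence $h_j\to0$. Then there are caps with $a\gtrsim1$ and $\delta\lesssim h_j$. Along a subsequence, their inscribed discs converge to a disc of $K$ lying in a supporting plane. So $K$ has a two-dimensional face. ∎

## References

[ADM] G. Acosta, R. G. Durán, M. A. Muschietti, *Solutions of the divergence operator on John domains*, Adv. Math. 206 (2006).

[CY] L.-B. Chen, P.-F. Yao, *Rigidity of strain tensors for surfaces with mixed type and applications to shell theory*, arXiv:2606.15814.

[DRS] L. Diening, M. Růžička, K. Schumacher, *A decomposition technique for John domains*, Ann. Acad. Sci. Fenn. Math. 35 (2010).

[FJM] G. Friesecke, R. D. James, S. Müller, *A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity*, Comm. Pure Appl. Math. 55 (2002).

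[GH] Y. Grabovsky, D. Harutyunyan, *Korn inequalities for shells with zero Gaussian curvature*, arXiv:1602.03601.

[H1] D. Harutyunyan, *Gaussian curvature as an identifier of shell rigidity*, arXiv:1606.03613.

[H2] D. Harutyunyan, *A hint on the localization of the buckling deformation at vanishing curvature points on thin elliptic shells*, arXiv:2104.11853.

[HR] D. Harutyunyan, A. Martins Rodrigues, *The buckling load of cylindrical shells under axial compression depends on the cross-section curvature*, arXiv:2202.13299.

[KM] A. V. Kolesnikov, E. Milman, *Local $L^p$-Brunn–Minkowski inequalities for $p<1$*, arXiv:1711.01089.

[KV] R. V. Kohn, M. Vogelius, *A new model for thin plates with rapidly varying thickness II: a convergence proof*, Quart. Appl. Math. 43 (1985).

[R] R. C. Reilly, *Applications of the Hessian operator in a Riemannian manifold*, Indiana Univ. Math. J. 26 (1977).

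[S] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.

[SvH] Y. Shenfeld, R. van Handel, *The extremals of Minkowski's quadratic inequality*, arXiv:1902.10029.

[Y1] P.-F. Yao, *Optimal exponentials of thickness in Korn's inequalities for parabolic and elliptic shells*, arXiv:1807.11114.

[Y2] P.-F. Yao, *Linear strain tensors and optimal exponential of thickness in Korn's inequalities for hyperbolic shells*, arXiv:1807.11115.
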